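\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rb}{\bar\rho}
\newcommand{\Qlb}{\overline{\Q}_\ell}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Gys}{Gys}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
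\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{subsubsection}

\title[Tate classes and the basic locus]{On Tate classes and the basic locus of Hilbert modular varieties at infinite level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the cycle classes of the basic locus of a Hilbert modular variety of even dimension at an inert prime, allowing the two Satake parameters to coincide. In that case the basic locus can miss most Tate classes at every finite level. We show that it recovers them in the prime-to-$p$ congruence tower. After localizing at a maximal ideal with large Galois image, every Frobenius invariant class modulo $\ell^n$ becomes the class of a supersingular cycle on a congruence cover, under an explicit necessary and sufficient condition. The condition holds for equal parameters and is empty for surfaces. We also determine the kernel and cokernel of the cycle class map at finite level, and show that the localized Brauer group of the tower of Hilbert modular surfaces vanishes.
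\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Tate conjecture for special fibers of Shimura varieties, and the part of it which is explained by the basic locus. We work with Hilbert modular varieties at an inert prime, where the components of the basic locus are known to span the Tate classes for generic Satake parameters. Our main result treats the case of equal parameters, with integral coefficients, in the limit over all prime-to-$p\ell$ levels.

Explicit descriptions of basic loci are now available in many cases; see \cite{VW} for unitary groups, \cite{HP} and \cite{HZ} for spinor similitude groups, and \cite{TX}, \cite{LT} for quaternion algebras. One reason for seeking them, emphasized by He--Zhou \cite{HZ}, is that they supply algebraic cycles for the Tate conjecture. This was carried out by Tian--Xiao \cite{TX} for quaternionic Shimura varieties, by Helm--Tian--Xiao \cite{HTX} for certain unitary ones, and by Xiao--Zhu \cite{XZ} in much greater generality; see \cite{vdH} for ramified groups. In these works one computes the intersection matrix of the components and concludes when it is invertible. This forces a genericity hypothesis on the Satake parameter at $p$. Versions with torsion coefficients enter the proofs of arithmetic level raising theorems (see \cite{LT}, \cite{Zhou}, \cite{LTXZZ}), and there the hypothesis is imposed modulo $\ell$.

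The hypothesis cannot simply be dropped. The first example is a Hilbert modular surface at an inert prime, which up to the center is the case of a self-dual lattice of rank $4$ in \cite{HP}, \cite{HZ}. If a cusp form has equal Satake parameters, one expects four independent Tate classes. Tian--Xiao observe that the basic locus provides only one, and ask where the others come from \cite[\S 1]{TX}. We show that they are $\ell$-adic limits of cycles in the basic loci of congruence covers.

\subsection{Main results}
Let $F$ be a totally real field of even degree $g=2r$, and let $p$ be an odd prime which is inert in $F$. Put $\fp=p\cO_F$ and $q=p^g$. Fix a prime $\ell\neq p$ with $\ell\geq 7$ and $\ell>g$. Let $E/\Q_\ell$ be a large enough finite extension, with ring of integers $\cO$, uniformizer $\lambda$ and residue field $k$. By a \emph{level} we mean a sufficiently small (in particular neat) open subgroup $K=\prod_v K_v\subset \PGL_2(\widehat{\cO}_F)$ which is maximal at the places dividing $p\ell$. We write $X_K$ for the special fiber over $\F_q$ of the Shimura variety of $\Res_{F/\Q}\PGL_2$ of level $K$. We write $Z_K$ for the finite set $B^\times\backslash \PGL_2(\mathbb{A}_{F,f})/K$, where $B$ is the quaternion algebra over $F$ ramified exactly at the infinite places.

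Let $\rb:G_F\to\GL_2(k)$ be the residual representation of a cusp form of parallel weight $2$ and of some level. \emph{Throughout the paper we assume that the image of $\rb$ contains $\SL_2(\F_\ell)$.} Let $\fm$ be the corresponding maximal ideal of the Hecke algebra, and set
\[
H(K)=H^g(X_{K,\overline{\F}_p},\cO(r))_\fm,\qquad M(K)=H^0(Z_K,\cO)_\fm .
\]
Let $\varphi$ be the Frobenius of $\F_q$, acting on $H(K)$. The basic locus of $X_K$ has dimension $r$. Its components form $m=\binom{g}{r}$ families, each indexed by $Z_K$. Their cycle classes, and integration over them, give maps
\[
C(K):\qquad M(K)^m\xrightarrow{\ \Gys\ }H(K)\xrightarrow{\ \varphi-1\ }H(K)\xrightarrow{\ \Res\ }M(K)^m .
\]
This is a complex (Proposition \ref{prop:complex}), which we place in degrees $0,1,2,3$. Thus $H^1(C(K))$ is the group of Tate classes modulo supersingular cycles.

\subsubsection{Infinite level}
Let $\bar\alpha,\bar\beta$ be the eigenvalues of $\rb(\Frob_\fp)$, and consider the condition
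\begin{equation}\tag{$*$}\label{star}
\text{the order of }\bar\alpha/\bar\beta\text{ is either equal to $1$ or larger than $r$.}
\end{equation}
It is empty when $g=2$. For $n\geq 1$ set
\[
H_n=\varinjlim_K H(K)/\lambda^n,\qquad M_n=\varinjlim_K M(K)/\lambda^n,
\]
the limits being taken along pullback.

\begin{theorem}\label{thm:main}
The sequence
\[
M_n^m\xrightarrow{\ \Gys\ }H_n\xrightarrow{\ \varphi-1\ }H_n\xrightarrow{\ \Res\ }M_n^m\longrightarrow 0
\]
is exact for all $n$ if and only if \eqref{star} holds. In particular, under \eqref{star}, every Frobenius invariant class in $H^g(X_{K,\overline{\F}_p},\cO/\lambda^n(r))_\fm$ pulls back, on some $X_{K'}$, to the class of an $\cO$-linear combination of supersingular subvarieties defined over $\F_q$.
\end{theorem}

The transition maps in $H_n$ are injective (Proposition \ref{prop:coh}). So no nonzero class becomes algebraic by becoming zero. Note also that $\rb(\Frob_\fp)$ is allowed to be a scalar.

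\begin{corollary}\label{cor:limit}
Let $\pi$ be a cuspidal representation of $\PGL_2(\mathbb{A}_F)$ of parallel weight $2$, without complex multiplication and unramified at $\fp$. Assume that $g=2$, or that the Satake parameters of $\pi_\fp$ are equal. Then for all but finitely many $\ell$, every $\varphi$-invariant class in the $\pi$-part of $H(K)$ is a $\lambda$-adic limit of classes of supersingular cycles in $\varinjlim_{K'}H(K')$.
\end{corollary}

\subsubsection{Finite level}
The complex $C(K)$ is governed by a single complex on the dual group. Let $A$ be the completed local ring of $\SL_{2,\cO}$ at $p^{-r}\rb(\Frob_\fp)$, and let $I\subset A$ be the ideal of the center. In \S\ref{sec:universal} we write down a complex $P$ of free $A$-modules which is exact away from $I$. The localized Hecke algebra $T(K)$ is an $A$-algebra, through the image of $\Frob_\fp$ under its Galois representation.

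\begin{theorem}\label{thm:finite}
Assume \eqref{star}. For each level $K$ there is a $T(K)$-module $W(K)$, free over $\cO$ of the same rank as $M(K)$, such that
\[
C(K)\cong P\otimes_A W(K).
\]
In particular we have the following.
\begin{enumerate}
\item If $\rb(\Frob_\fp)$ is not a scalar, then $\Gys:M(K)^m\to H(K)^{\varphi=1}$ is an isomorphism.
\item Let $\pi$ occur in $H(K)$, and let $H[\pi]$ be its multiplicity space, of dimension $2^g$. If $\rho_\pi(\Frob_\fp)$ is not a scalar, the supersingular cycles span $H[\pi]^{\varphi=1}$. If it is a scalar, then $\varphi=1$ on $H[\pi]$, and they span a subspace of dimension exactly $\frac{1}{r+1}\binom{2r}{r}$.
\end{enumerate}
\end{theorem}

When $\bar\alpha\neq\bar\beta$, part (1) already follows from the determinant formula of \cite{TX}. The scalar case of (2) does occur: take $F/\Q$ cyclic, and let $\pi$ be the base change of an elliptic curve over $\Q$ without complex multiplication and with $a_p=0$. For such $\pi$ the basic locus misses Tate classes at every finite level, while Corollary \ref{cor:limit} says that it misses none in the limit.

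For surfaces these statements describe the Brauer group. We write $\Br(X_K)_\fm$ for the localization of $\Br(X_K)[\ell^\infty]\otimes_{\Z_\ell}\cO$.

\begin{theorem}\label{thm:brauer}
Let $g=2$.
\begin{enumerate}
\item We have $\varinjlim_K\Br(X_K)_\fm=0$.
\item Suppose that no $\pi$ occurring in $H(K)$ has $\rho_\pi(\Frob_\fp)$ scalar. Then $\Br(X_K)_\fm\cong\Tor_1^A(A/I,W(K))$. If moreover $T(K)=\cO$, this group is $(\cO/\lambda^e)^{2\operatorname{rk}M(K)}$, where $e$ is the largest integer such that $\rho_\pi(\Frob_\fp)$ is scalar modulo $\lambda^e$.
\end{enumerate}
\end{theorem}

These results fall short of the Tate conjecture for a fixed $X_K$. The level $K'$ in Theorem \ref{thm:main} depends on $n$, and when Frobenius is scalar we do not construct the missing cycles on $X_K$ itself. We also do not treat spinor similitude groups of higher rank.

\subsubsection{Proof strategy and organization of the paper}
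At a given level the intersection determinant may be a zero divisor, and it then says little about the cycle classes. We therefore patch the whole complex $C(K)$ by the method of Taylor--Wiles and Kisin, as is done for other complexes in \cite{CG}. The patched modules are flat over $A$, so that Frobenius at $\fp$ behaves like the generic element of $\SL_2$. There are then three steps.

First, we show that the patched cohomology has a tensor factor $(\cO^2)^{\otimes g}$ through which Frobenius acts. If the tensor induction of $\rb$ is irreducible, this is a statement of the type proved in \cite{BLR}. In general we obtain it from the inertia groups at two Taylor--Wiles primes.

Second, we identify the patched cycle class map with the map given by covariants of $\SL_2$. That basic cycles should correspond to covariants of the dual group is the principle of \cite{XZ}. We do not use their geometric Satake construction. Instead we observe that one map factors through the other, and that the two have the same Gram determinant up to a unit.

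Third, the center of $\SL_2$ has codimension $3$, and hence so does the support of the cohomology of the patched complex. Pullback to Taylor--Wiles levels computes local cohomology, and Theorem \ref{thm:main} follows from Grothendieck's vanishing theorem. This use of Taylor--Wiles covers is close in spirit to \cite{Ven}, and Theorem \ref{thm:brauer}(1) is an analogue of the visibility of Shafarevich--Tate classes \cite{CM}.

In \S\ref{sec:background} we recall what we need about $X_K$ and its basic locus. In \S\ref{sec:universal} we construct $P$. In \S\ref{sec:patching} we patch and carry out the first step. The remaining steps and the proofs of the theorems are in \S\ref{sec:cycles}.

\section{Background on Hilbert modular varieties and their basic loci}\label{sec:background}

\subsection{Cohomology}
\subsubsection{}
All Frobenius elements are geometric. We assume that $k$ contains the eigenvalues of all elements in the image of $\rb$. For a cuspidal representation $\pi$ of $\PGL_2(\mathbb{A}_F)$ of parallel weight $2$, let $\rho_\pi$ be its Galois representation, normalized so that $\det\rho_\pi$ is the inverse of the cyclotomic character. Let $\As(\rho_\pi)$ be its tensor induction to $G_\Q$.

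Given a level $K$, let $\Sigma$ be a finite set of finite places which contains those dividing $p\ell$, those where $K$ is not maximal, and those where $\rb$ ramifies. Then $\fm$ is the ideal of $\cO[T_v:v\notin\Sigma]$ generated by $\lambda$ and the $T_v-\tr\rb(\Frob_v)$. Let $\Pi(K)$ be the set of $\pi$ as above with $\pi_f^K\neq0$ and residual representation $\rb$.

The variety $X_K$ is the quotient of a Hilbert modular variety for $\GL_2$ by a free action of a finite group. For $K'$ normal in $K$, the group $K/K'$ acts freely on $X_{K'}$ and on $Z_{K'}$. The toroidal compactifications of \cite{Rap} show that the special and generic fibers have the same cohomology. In particular $G_\Q$ acts on $H(K)$.

\begin{proposition}\label{prop:coh}\hfill
\begin{enumerate}
\item $H^i(X_{K,\overline{\F}_p},k)_\fm=0$ for $i\neq g$. Hence $H(K)$ is free over $\cO$, and $H(K)/\lambda^n=H^g(X_{K,\overline{\F}_p},\cO/\lambda^n(r))_\fm$.
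\item Let $K'\subset K$ be a normal subgroup which is a level, and put $\Gamma=K/K'$. Pullback identifies $H(K)/\lambda^n$ with $(H(K')/\lambda^n)^\Gamma$, and the trace identifies $H(K')_\Gamma$ with $H(K)$. If $\Gamma$ is an $\ell$-group, then $H(K')$ is free over $\cO[\Gamma]$. The same holds for $M$.
\item Compatibly with Hecke operators and with $G_\Q$, we have
\[
H(K)(-r)\otimes\Qlb\cong\bigoplus_{\pi\in\Pi(K)}\pi_f^K\otimes\As(\rho_\pi),\qquad M(K)\otimes\Qlb\cong\bigoplus_{\pi\in\Pi(K)}\pi_f^K .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Caraiani--Tamiozzo \cite{CT} prove the following for Hilbert modular varieties for $\GL_2$ of neat level. If $\ell>2$ and $\rb$ has non-solvable image, then the localized cohomology modulo $\ell$ agrees with the compactly supported one, and is concentrated in degree $g$.

If $Y'\to Y$ is finite \'etale and Galois with group $\Gamma$, there is a Hochschild--Serre spectral sequence for each of $H^*$ and $H^*_c$. There is also a spectral sequence $H_a(\Gamma,H^b_c(Y'))\Rightarrow H_c^{b-a}(Y)$. The first two show that the equality of $H_c^*$ and $H^*$, and their vanishing below degree $g$, descend to $X_K$. The third gives the vanishing above degree $g$. This proves (1).

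Applied to $X_{K'}\to X_K$, the same spectral sequences give the two identifications in (2). They also give $H^1(\Gamma,H(K')/\lambda)=0$, which implies freeness when $\Gamma$ is an $\ell$-group. The statements for $M$ hold because $\Gamma$ acts freely on $Z_{K'}$.

Only cuspidal representations survive localization at $\fm$. The first formula in (3) holds up to semisimplification by \cite{BL}, and the Galois action is semisimple by \cite{Nek}. The second formula is the Jacquet--Langlands correspondence.
\end{proof}

\subsubsection{}\label{sss:hecke}
It follows that $H(K)$ and $M(K)$ do not depend on $\Sigma$. The image $T(K)$ of the Hecke algebra in $\End(M(K)\oplus H(K))$ is a reduced local $\cO$-algebra, finite and flat over $\cO$. By \cite{Car} the $\rho_\pi$ come from a representation $\rho_K:G_F\to\GL_2(T(K))$, and $T(K)$ is generated by its traces.

Fix a Frobenius element $\sigma\in G_\Q$ at $p$. As $p$ is inert, the elements $\sigma^i$ with $0\leq i<g$ represent $G_\Q/G_F$, and $\sigma^g=\Frob_\fp$. We always form tensor inductions with these representatives. Put
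\[
\gamma_K=p^{-r}\rho_K(\Frob_\fp)\in\SL_2(T(K)).
\]
Then $q^{-r}\sigma^g$ acts on $\As(\rho_K)$ as $\gamma_K^{\otimes g}$, and on $H(K)(-r)$ as $\varphi$.

\subsection{The basic locus}
\subsubsection{}
Put $t=\sum_{i=0}^{r-1}\binom{g}{i}$. The following is the geometric input to this paper.

\begin{theorem}[Tian--Xiao \cite{TX}]\label{thm:TX}
There are $m$ closed subvarieties $X_{\fa}\subset X_{K,\F_{q^2}}$ of dimension $r$. Each is an iterated $\mathbb{P}^1$-bundle over a zero-dimensional Shimura variety for $B$, whose set of geometric points is $Z_K$. These data are compatible with change of level and with the prime-to-$p$ Hecke action.

Let $\Gys$ be the sum of the cycle class maps of the fibers, and let $\Res$ be given by integration over the fibers. Then $\Res\circ\Gys$ acts on $(\pi_f^K)^m$ through an $m\times m$ matrix. If the eigenvalues $\alpha_\pi,\beta_\pi$ of $\rho_\pi(\Frob_\fp)$ are distinct, its determinant is an $\ell$-adic unit times
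\[
\Big(\frac{(\alpha_\pi-\beta_\pi)^2}{\alpha_\pi\beta_\pi}\Big)^t .
\]
\end{theorem}

The determinant is computed in \cite[\S 4]{TX} from a formula of Morin-Duchesne and Saint-Aubin. The results there are stated for $\GL_2$, and descend to $\PGL_2$ by Hecke equivariance. The union of the $X_\fa$ is the basic locus \cite{LT}. The maps $\Gys$ and $\Res$ commute with pullbacks, traces and Hecke operators away from $p$.

\begin{lemma}\label{lem:square}
The fibers of the $X_\fa$ are defined over $\F_{q^2}$. Hence $(\varphi^2-1)\Gys=0$ and $\Res(\varphi^2-1)=0$.
\end{lemma}

\begin{proof}
The Deligne homomorphism of a zero-dimensional Shimura variety for $B^\times$ is central. By the reciprocity law, Frobenius acts on its points through a central id\`ele, and this acts trivially on $Z_K$.
\end{proof}

\section{A complex on the dual group}\label{sec:universal}

\subsection{Covariants of \texorpdfstring{$\SL_2$}{SL2}}
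\subsubsection{}
Let $\bar\gamma=p^{-r}\rb(\Frob_\fp)\in\SL_2(k)$. The completed local ring $A$ of $\SL_{2,\cO}$ at $\bar\gamma$ is a power series ring in three variables over $\cO$. Write the universal element of $\SL_2(A)$ as
\[
\gamma=\tfrac12\tr\gamma+\begin{pmatrix}a&b\\c&-a\end{pmatrix},
\]
and put
\[
I=(a,b,c),\qquad \delta=(\tr\gamma)^2-4=4(a^2+bc).
\]
If $\bar\gamma$ is not scalar, then $I=A$. Otherwise $A=\cO[[a,b,c]]$. The element $\gamma_K$ makes $T(K)$ an $A$-algebra, and $\delta$ acts on $\pi$ as $(\alpha_\pi-\beta_\pi)^2/\alpha_\pi\beta_\pi$. Let $V=(A^2)^{\otimes g}$.

\begin{proposition}\label{prop:P}
Assume \eqref{star}. There is a complex
\[
P:\qquad A^m\xrightarrow{\ u\ }V\xrightarrow{\ \gamma^{\otimes g}-1\ }V\xrightarrow{\ w\ }A^m
\]
in degrees $0,1,2,3$ with the following properties.
\begin{enumerate}
\item $\det(wu)\in A^\times\delta^t$.
\item $P$ is split exact at every prime of $A$ not containing $I$.
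\item $H^i(P)=0$ for $i\leq2$. If $g=2$, then $H^3(P)=A/I$.
\item At a prime containing $I$, the fiber of $u$ has rank $\frac1{r+1}\binom{2r}{r}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\ell>g$, the Clebsch--Gordan formula holds over $\cO$ and gives
\[
V\cong\bigoplus_{j=0}^r(\Sym^{2j}A^2)^{m_j},\qquad m_j=\binom{g}{r-j}-\binom{g}{r-j-1}.
\]
We have $\sum_j m_j=m$ and $\sum_j jm_j=t$. We regard $\Sym^{2j}$ as the space of binary forms of degree $2j$. It has a perfect $\SL_2$-invariant pairing, whose nonzero values on monomials are
\[
\langle X^iY^{2j-i},X^{2j-i}Y^i\rangle=(-1)^i\binom{2j}{i}^{-1}.
\]
Under $\mathfrak{sl}_2\cong\Sym^2$, the traceless part of $\gamma$ becomes a binary quadratic form $\theta$ fixed by $\gamma$. Its coefficients generate $I$, and its discriminant lies in $A^\times\delta$. Let $P_j$ be the complex
\[
A\xrightarrow{\ 1\mapsto\theta^j\ }\Sym^{2j}A^2\xrightarrow{\ \gamma-1\ }\Sym^{2j}A^2\xrightarrow{\ \langle\,\cdot\,,\theta^j\rangle\ }A ,
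\]
and set $P=\bigoplus_jP_j^{m_j}$.

As a function of $\theta$, the expression $\langle\theta^j,\theta^j\rangle$ is an invariant of degree $2j$. It is therefore a constant times the $j$-th power of the discriminant. Taking $\theta=XY$ shows that the constant is a unit, and (1) follows. At a prime containing $I$ we have $\theta=0$ in the residue field. So $u$ has rank $m_0$ there, which is (4).

It suffices to check (2) over an algebraic closure $\kappa$ of the residue field. There $\theta\neq0$, so the first map of $P_j$ is injective and the last is surjective. We must show that the kernel of $\gamma-1$ on $\Sym^{2j}\kappa^2$ is a line.

Suppose that $\gamma$ has distinct eigenvalues $x,x^{-1}$. Its eigenvalues on $\Sym^{2j}$ are the $x^{2i}$ with $|i|\leq j$. For $1\leq i\leq r$, the quotient $(x^i-x^{-i})/(x-x^{-1})$ is the image of $\tr(\gamma\mid\Sym^{i-1}A^2)$. This is a unit of $A$, by \eqref{star} and because $i<\ell$. Hence $x^{2i}\neq1$.

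Otherwise $\pm\gamma$ is a nontrivial unipotent element. It acts on $\Sym^{2j}\kappa^2$ with a single Jordan block, since $(2j)!$ is invertible. This proves (2).

If $I=A$ then $P$ is exact. If not, $I$ has grade $3$, and by (2) the ranks of the differentials add up correctly and drop only along $V(I)$. The criterion of Buchsbaum--Eisenbud \cite{BE} then gives the first part of (3). For $g=2$, the complex $P_0$ is exact and $H^3(P_1)=A/I$.
\end{proof}

\section{Patching}\label{sec:patching}

In this section we do not assume \eqref{star}. We fix a level $K$ with $H(K)\neq0$, and a set $\Sigma$ as above. We use \cite{Kis09} and \cite{Gee} as references for the standard parts of the method.

\subsection{Taylor--Wiles levels}
\subsubsection{}
All deformations will have determinant equal to the inverse of the cyclotomic character. For $v\in\Sigma$ we define a quotient $R_v$ of the framed local deformation ring.
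\begin{itemize}
\item For $v=\fp$ it is the ring of unramified lifts. We identify it with $A$.
\item For $v\nmid p\ell$ it is the maximal reduced $\cO$-flat quotient. It has dimension $4$; see \cite[\S 3]{Gee}.
\item For $v\mid\ell$ it is the reduced $\cO$-flat quotient classifying crystalline lifts with Hodge--Tate weights $\{0,1\}$. It has dimension $4+[F_v:\Q_\ell]$, and the $\rho_\pi$ we consider define points of it \cite{Kis08}.
\end{itemize}
The completed tensor product $R^{\mathrm{loc}}$ of the $R_v$ is flat over $\cO$, of dimension $1+3|\Sigma|+g$.

Let $\widetilde F$ be the Galois closure of $F$. Its degree divides $g!$, and so is prime to $\ell$. Since $\SL_2(\F_\ell)$ is generated by elements of order $\ell$, it is contained in $\rb(G_{\widetilde F})$.

\begin{lemma}\label{lem:TW}
There is an integer $s\geq2$ such that, for every $N\geq1$, there is a set $Q_N$ of $s$ places of $F$ with the following properties.
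\begin{enumerate}
\item Their residue characteristics are distinct, are congruent to $1$ modulo $\ell^N$, split completely in $\widetilde F$, and lie below no place of $\Sigma$.
\item For $v\in Q_N$, the element $\rb(\Frob_v)$ has distinct eigenvalues.
\item The ring of deformations unramified outside $\Sigma\cup Q_N$, with framings at the places of $\Sigma$, is topologically generated over the local framed deformation rings by $s+|\Sigma|-1-g$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Apart from the splitting in $\widetilde F$ and the conditions on the residue characteristics, this is \cite[Proposition 3.2.5]{Kis09}; see also \cite[\S 5]{Gee}. The proof shows that (3) holds once each nonzero class in $H^1(G_{F,\Sigma},\ad^0\rb(1))$ has nonzero restriction at some $v\in Q_N$. It finds such places by the Chebotarev density theorem.

A nonzero class remains nonzero over $\widetilde F$, because $[\widetilde F:F]$ is prime to $\ell$. So the Chebotarev argument applies over $\widetilde F$, and gives a set of suitable places of $\widetilde F$ of positive density. Infinitely many of them have degree one over $\Q$, and we take the places of $F$ below these. We can add further such places to make the cardinality $s$ independent of $N$ and at least $2$.
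\end{proof}

\subsubsection{}\label{sss:TWlevel}
Let $K_0(Q_N)\subset K$ be the subgroup of elements which are upper triangular modulo each $v\in Q_N$. The ratios of the diagonal entries, composed with surjections $k(v)^\times\to\Z/\ell^N$, give a surjection
\[
K_0(Q_N)\to\Delta_N=(\Z/\ell^N)^s .
\]
Let $K_1(Q_N)$ be its kernel. Put $\Lambda=\cO[[y_1,\dots,y_s]]$. Let $J_e\subset\Lambda$ be the ideal generated by the $\omega_e(y_i)$, where $\omega_e(y)=(1+y)^{\ell^e}-1$. Then $\cO[\Delta_N]=\Lambda/J_N$ and $J_0=(y_1,\dots,y_s)$.

Choose an eigenvalue $\bar\alpha_v$ of $\rb(\Frob_v)$ for each $v\in Q_N$. Let $H_{Q_N}$ be the direct summand of $H(K_1(Q_N))$ on which each $U_v$ has residual eigenvalue $\bar\alpha_v$, and define $M_{Q_N}$ in the same way. The maps $\Gys$, $\varphi$ and $\Res$ respect these summands. Let $T_N$ be the quotient of $T(K_1(Q_N))$ acting on them, and let $\rho_N:G_F\to\GL_2(T_N)$ be its Galois representation.

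The following facts are standard for $M$; see \cite[\S 5]{Gee}. By Proposition \ref{prop:coh}, the same proofs apply to $H$.
\begin{enumerate}
\item[(a)] $H_{Q_N}$ and $M_{Q_N}$ are free over $\Lambda/J_N$. The trace identifies their quotients by $J_0$ with the corresponding summands at level $K_0(Q_N)$.
\item[(b)] The trace from level $K_0(Q_N)$ to level $K$ maps these summands isomorphically onto $H(K)$ and $M(K)$.
\item[(c)] The action of $\Lambda$ factors through $T_N$. If $v$ is the $i$-th place of $Q_N$, some element of the inertia group at $v$ has image under $\rho_N$ conjugate to $\mathrm{diag}(1+y_i,(1+y_i)^{-1})$.
\end{enumerate}
We recall the reason for (b), adding one place $v$ of norm $q_v$ at a time. No $\pi$ which occurs is special at $v$, so the ranks agree. The composite of pullback, projection to the summand, and trace acts on $\pi$ as $(q_v\alpha_v-\beta_v)/(\alpha_v-\beta_v)$, where $\alpha_v,\beta_v$ are the Frobenius eigenvalues at $v$. This is a unit, so the trace is surjective.

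In particular $T_N$ surjects onto $T(K)$. We conjugate $\rho_N$ so that it lifts $\rho_K$.

\subsection{The tensor induction}
\subsubsection{}
Let $\cB_N=\mathrm{M}_2(T_N)^{\otimes g}$ be the endomorphism ring of $\As(\rho_N)$, and let $\cE_N\subset\cB_N$ be the image of $T_N[G_\Q]$. The module $H_{Q_N}$ is torsion free. So by Proposition \ref{prop:coh}(3), the action of $T_N[G_\Q]$ on $H_{Q_N}(-r)$ factors through $\cE_N$.

\begin{lemma}\label{lem:order}
For $1\leq i\leq s$ we have $y_i^g\cB_N\subset\cE_N$.
\end{lemma}

\begin{proof}
An element $\tau\in G_{\widetilde F}$ acts on $\As(\rho_N)$ as $\bigotimes_{j=0}^{g-1}\rho_N(\sigma^{-j}\tau\sigma^j)$. Let $v$ be the $i$-th place of $Q_N$, and let $\iota$ be the inertia element in (c). The residue characteristic of $v$ splits completely in $\widetilde F$. Hence $\iota\in G_{\widetilde F}$, and for $g\nmid j$ the conjugate $\sigma^j\iota\sigma^{-j}$ is an inertia element at a place of $F$ different from $v$, with the same residue characteristic. By Lemma \ref{lem:TW}(1), $\rho_N$ is unramified at that place.

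It follows that $\sigma^j\iota\sigma^{-j}$ acts as $\rho_N(\iota)$ on the $j$-th tensor factor and as the identity on the others. Now
\[
\rho_N(\iota)-\rho_N(\iota)^{-1}=\frac{2+y_i}{1+y_i}\,y_ih,
\]
where $h$ is conjugate to $\mathrm{diag}(1,-1)$. So $\cE_N$ contains $y_ih$, placed in the $j$-th factor, together with its conjugates under $G_{\widetilde F}$. As $\mathfrak{sl}_2(k)$ is irreducible under $\SL_2(\F_\ell)$, Nakayama's lemma shows that these conjugates span $y_i\mathfrak{sl}_2(T_N)$. Thus $\cE_N$ contains $y_i\mathrm{M}_2(T_N)$ in each factor, and we take the product over $j$.
\end{proof}

\subsection{The patched complex}
\subsubsection{}
Put $\nu=4|\Sigma|-1$, and set
\[
S_\infty=\Lambda[[z_1,\dots,z_\nu]],\qquad R_\infty=R^{\mathrm{loc}}[[x_1,\dots,x_{s+|\Sigma|-1-g}]].
\]
Both rings have dimension $1+s+\nu$. The ring $R_\infty$ is the completed tensor product of $A$ with a flat $\cO$-algebra. Writing $\fm_A$ for the maximal ideal of $A$, we therefore have
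\begin{equation}\label{eq:dim}
\dim R_\infty/\fm_AR_\infty=s+\nu-3 .
\end{equation}

\begin{proposition}\label{prop:patch}
There are finite free $S_\infty$-modules $M_\infty$ and $H_\infty$ with commuting actions of $R_\infty$, and $R_\infty$-linear maps
\[
\Gys:M_\infty^m\to H_\infty,\qquad\varphi:H_\infty\to H_\infty,\qquad\Res:H_\infty\to M_\infty^m ,
\]
with the following properties.
\begin{enumerate}
\item In suitable bases the matrices of $\Gys$, $\varphi$, $\Res$ and $\delta$ have entries in $\Lambda$. They are the limits, along a subsequence of the $N$, of the corresponding matrices for $M_{Q_N}$ and $H_{Q_N}$.
\item Modulo the $y_i$ and $z_i$ we recover $M(K)$, $H(K)$ and their maps. The ring $R_\infty$ acts on these through a surjection of $A$-algebras $R_\infty\to T(K)$.
\item The image of $S_\infty$ in $\End(M_\infty\oplus H_\infty)$ is contained in that of $R_\infty$. Both modules are flat over $A$.
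\item There is an $R_\infty$-module $W_\infty$, flat over $A$ and free over $S_\infty$ of the same rank as $M_\infty$, such that $H_\infty\cong V\otimes_AW_\infty$ and $\varphi=\gamma^{\otimes g}\otimes1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $T_N^\square=T_N[[z_1,\dots,z_\nu]]$, where the $z_i$ are coordinates on the space of framings of $\rho_N$ at $\Sigma$. This ring is reduced and flat over $\cO$, so it is an $R^{\mathrm{loc}}$-algebra. By Lemma \ref{lem:TW}(3) there is a surjection $R_\infty\to T_N^\square$ of $R^{\mathrm{loc}}$-algebras. The image of $\gamma$ under it is $p^{-r}\eta^{-1}\rho_N(\Frob_\fp)\eta$, where $\eta\in\GL_2(T_N^\square)$ is the framing at $\fp$. Let $M_N^\square$ and $H_N^\square$ be the base changes of $M_{Q_N}$ and $H_{Q_N}$ to $T_N^\square$.

Let $i\in\{1,2\}$ and $x\in\cB_N[[z]]$. By Lemma \ref{lem:order}, the element $y_i^g\eta^{\otimes g}x(\eta^{\otimes g})^{-1}$ lies in $\cE_N[[z]]$. Let $L_i(x)$ be its action on $H_N^\square$. The maps $L_i$ are $T_N^\square$-linear, and
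\begin{equation}\label{eq:L}
\begin{gathered}
y_2^gL_1(x)=y_1^gL_2(x),\qquad L_1(x)L_1(x')=y_1^gL_1(xx'),\\
L_1(1)=y_1^g,\qquad L_1(\gamma^{\otimes g})=y_1^g\varphi .
\end{gathered}
\end{equation}
The last identity follows from \S\ref{sss:hecke}.

Choose bases of $M_{Q_N}$ and $H_{Q_N}$ over $\Lambda/J_N$ which lift fixed bases of $M(K)$ and $H(K)$. Consider the matrices of $\Gys$, $\varphi$ and $\Res$, of a finite set of topological generators of $R_\infty$, and of the $L_i(x)$ for $x$ in a basis of $\mathrm{M}_2(\cO)^{\otimes g}$. These are finitely many matrices over $S_\infty/J_N$, of size independent of $N$. As $S_\infty$ is compact and $J_N\to0$, they converge along a subsequence. The limits define $M_\infty$, $H_\infty$ and all the maps. The action of $R_\infty$ is well defined, since on a module of length $l$ it factors through the quotient by the $l$-th power of the maximal ideal.

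Now (1) and (2) hold by construction and by (a), (b) of \S\ref{sss:TWlevel}. The relations \eqref{eq:L} continue to hold, with the $L_i$ extended $R_\infty$-linearly.

The first assertion of (3) holds modulo each open ideal of $S_\infty$, and hence holds by compactness of $R_\infty$. So $M_\infty\oplus H_\infty$ is a finite $R_\infty$-module of depth at least $\dim S_\infty=\dim R_\infty$. That is, it is maximal Cohen--Macaulay. By \eqref{eq:dim}, a regular system of parameters of $A$ lowers its dimension by $4$, and is therefore a regular sequence on it. The local criterion for flatness gives (3).

By the first relation in \eqref{eq:L}, the matrix $L_1(x)$ is divisible by $y_1^g$, since $y_1$ and $y_2$ are coprime in $S_\infty$. By the others, $L=y_1^{-g}L_1$ is a unital action of $\mathrm{M}_2(R_\infty)^{\otimes g}$ on $H_\infty$, with $L(\gamma^{\otimes g})=\varphi$. Morita equivalence gives $H_\infty\cong V\otimes_AW_\infty$, where $W_\infty$ is a direct summand of $H_\infty$. The rank of $W_\infty$ is $2^{-g}\operatorname{rk}H(K)$, which equals $\operatorname{rk}M(K)$ by Proposition \ref{prop:coh}(3).
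\end{proof}

\section{The cycle classes of the basic locus}\label{sec:cycles}

\subsection{Comparison with covariants}
\subsubsection{}
We keep the notation of \S\ref{sec:patching}. Since $A$ is a domain, its nonzero elements act injectively on $M_\infty$, $H_\infty$ and $W_\infty$.

\begin{proposition}\label{prop:complex}
We have $(\varphi-1)\Gys=0$ and $\Res(\varphi-1)=0$, both on the patched modules and at every level. Each class in $\Gys(M(K)^m)$ is the class of an $\cO$-linear combination of supersingular subvarieties defined over $\F_q$.
\end{proposition}

\begin{proof}
The identities of Lemma \ref{lem:square} pass to the limit. The element $\det(\gamma^{\otimes g}+1)$ of $A$ is nonzero. By Proposition \ref{prop:patch}(4), it therefore kills both $(\varphi-1)\Gys$ and $\Res(\varphi-1)$, so these vanish. Proposition \ref{prop:patch}(2) gives the same identities at level $K$, which was arbitrary.

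For the last assertion, the cycle is defined over $\F_{q^2}$ and its class is fixed by $\varphi$. We replace it by the average of itself and its conjugate over $\F_q$.
\end{proof}

We write $C_\infty$ for the resulting complex $M_\infty^m\to H_\infty\to H_\infty\to M_\infty^m$.

\begin{theorem}\label{thm:compare}
Assume \eqref{star}. Then $C_\infty\cong P\otimes_AW_\infty$ as complexes of $R_\infty$-modules.
\end{theorem}

\begin{proof}
We identify the middle terms by Proposition \ref{prop:patch}(4). By flatness and Proposition \ref{prop:P}(3), the complex $P\otimes_AW_\infty$ is exact in degrees at most $2$. Exactness in degrees $0$ and $1$ gives an $R_\infty$-linear map
\[
f:M_\infty^m\to W_\infty^m\qquad\text{with}\qquad\Gys=uf .
\]
Exactness in degree $2$ shows that $\Res$ factors through the image of $w$ in $W_\infty^m$. The cokernel $D$ of $w$ is killed by a power of $I$. Either $D=0$, or its annihilator contains an $M_\infty$-regular sequence of length $2$. In both cases $\Ext^1_{R_\infty}(D,M_\infty)=0$. So there is an $R_\infty$-linear map
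\[
f':W_\infty^m\to M_\infty^m\qquad\text{with}\qquad\Res=f'w .
\]
It remains to show that $f$ and $f'$ are isomorphisms. They are maps between free $S_\infty$-modules of the same rank, and we take determinants over $S_\infty$. Put
\[
d=\det(\delta\mid M_\infty),\qquad d'=\det(\Res\circ\Gys\mid M_\infty^m).
\]
Both lie in $\Lambda$, and $d\neq0$. They are the limits of the corresponding determinants $d_N,d_N'\in\cO[\Delta_N]$.

Let $\chi$ be a character of $\Delta_N$. By Proposition \ref{prop:coh}(3) there are vector spaces $U_\pi$ with
\[
M_{Q_N}\otimes_{\chi}\Qlb\cong\bigoplus_\pi U_\pi,\qquad H_{Q_N}\otimes_\chi\Qlb\cong\bigoplus_\pi U_\pi^{2^g}
\]
as $T_N$-modules. This has two consequences. First, $\det(\delta\mid H_{Q_N})=d_N^{2^g}$. Second, if $\chi(d_N)\neq0$, then $\alpha_\pi\neq\beta_\pi$ whenever $U_\pi\neq0$, and Theorem \ref{thm:TX} gives $|\chi(d_N')|=|\chi(d_N)|^t$.

The first consequence gives $\det(\delta\mid W_\infty)^{2^g}=d^{2^g}$ in the limit, so $\det(\delta\mid W_\infty)\in S_\infty^\times d$. The entries of $wu$ commute with each other. Hence Proposition \ref{prop:P}(1) gives $\det(wu\mid W_\infty^m)\in S_\infty^\times d^t$. Since $\Res\circ\Gys=f'(wu)f$, we obtain
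\begin{equation}\label{eq:det}
d'\in S_\infty^\times\cdot\det(f)\det(f')\,d^t .
\end{equation}

As $d$ is a nonzero element of $\Lambda=\varprojlim_N\cO[\Delta_N]$, there is a character $\chi$ of finite order with $\chi(d)\neq0$. The second consequence gives $|\chi(d')|=|\chi(d)|^t$ in the limit. Extend $\chi$ to $S_\infty$ by $z_i\mapsto0$. Then \eqref{eq:det} shows that $\chi(\det(f)\det(f'))$ is a unit. The ring $S_\infty$ is local, so $\det(f)$ and $\det(f')$ are units.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We may assume $H(K)\neq0$. Let $W(K)$ be the quotient of $W_\infty$ by the $y_i$ and $z_i$. The isomorphism follows from Theorem \ref{thm:compare} and Proposition \ref{prop:patch}(2). If $\rb(\Frob_\fp)$ is not scalar, then $P$ is split exact, which gives (1). For (2), we specialize along the homomorphism $T(K)\to\Qlb$ attached to $\pi$. It kills $I$ exactly when $\rho_\pi(\Frob_\fp)$ is scalar, and then $\gamma$ specializes to $\pm1$. Now apply parts (2) and (4) of Proposition \ref{prop:P}.
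\end{proof}

\subsection{Passage to infinite level}
\subsubsection{}
Fix $n\geq1$, and put
\[
\mathrm{N}_e=\prod_{i=1}^s\frac{\omega_e(y_i)}{y_i}\in\Lambda .
\]
Its image in $\Lambda/J_e=\cO[\Delta_e]$ is the sum of the elements of $\Delta_e$.

\begin{lemma}\label{lem:local}
Let $C$ be a complex of finite free $\Lambda/\lambda^n$-modules in degrees $0,1,2,3$, whose cohomology modules have dimension at most $s-3$. Then for $e$ large and all $i\geq1$, the map
\[
\mathrm{N}_e:H^i(C/J_0C)\to H^i(C/J_eC)
\]
is zero.
\end{lemma}

\begin{proof}
Let $\Lambda_1=(\cO/\lambda^n)[[y]]$. We have $\omega_e(y)\equiv y^{\ell^e}$ modulo $\lambda$, so $\omega_e(y)$ is a unit of $\Lambda_1[1/y]$. Each power of $y$ divides $\omega_e(y)$ in $\Lambda_1$ when $e$ is large. Hence
\[
\varinjlim_e\Lambda_1/\omega_e(y)=\bigcup_e\omega_e(y)^{-1}\Lambda_1/\Lambda_1=\Lambda_1[1/y]/\Lambda_1 ,
\]
where the transition maps are multiplication by $\omega_{e+1}(y)/\omega_e(y)$. Taking the tensor product of $s$ copies, we find that the limit of the $\Lambda/(\lambda^n,J_e)$ along the maps $\mathrm{N}_{e+1}/\mathrm{N}_e$ is $H^s_{J_0}(\Lambda/\lambda^n)$. This is the only nonzero local cohomology module of $\Lambda/\lambda^n$. Therefore
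\[
\varinjlim_eH^i(C/J_eC)=H^{i+s}(R\Gamma_{J_0}C).
\]
By Grothendieck's vanishing theorem, $H^a_{J_0}(H^b(C))$ is zero unless $a\leq s-3$ and $b\leq3$. So the right side is zero for $i\geq1$. The lemma follows because $H^i(C/J_0C)$ is finite.
\end{proof}

\subsubsection{}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume \eqref{star}. It is enough to show that for each level $K$ and each $i\geq1$, every class $\xi\in H^i(C(K)/\lambda^n)$ is killed by pullback to some smaller level. We may assume $H(K)\neq0$.

By Proposition \ref{prop:patch}(1) we have $C_\infty/\lambda^n=C\otimes_\Lambda S_\infty$, where $C$ is a complex of finite free $\Lambda/\lambda^n$-modules. By Theorem \ref{thm:compare} and Proposition \ref{prop:P}(2), the cohomology of $C_\infty/\lambda^n$ is killed by a power of $(\lambda,I)$. This ideal is either $A$ or $\fm_A$. So by \eqref{eq:dim} the cohomology has dimension at most $s+\nu-3$ over $R_\infty$, and hence over $S_\infty$. It follows that the cohomology of $C$ has dimension at most $s-3$.

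Choose $e$ as in Lemma \ref{lem:local}. Let $C_{Q_N}$ be the summand of $C(K_1(Q_N))$ formed by $M_{Q_N}$ and $H_{Q_N}$. The ideal $(\lambda^n,J_e)$ is open in $\Lambda$. So there is an $N\geq e$ with $C/J_eC=C_{Q_N}/(\lambda^n,J_e)$. The map
\begin{equation}\label{eq:norm}
\mathrm{N}_N:C_{Q_N}/(\lambda^n,J_0)\to C_{Q_N}/\lambda^n
\end{equation}
factors through the map $\mathrm{N}_e$ to $C_{Q_N}/(\lambda^n,J_e)$. It is therefore zero on $H^i$.

By \S\ref{sss:TWlevel}(a), the source of \eqref{eq:norm} is a summand of $C(K_0(Q_N))/\lambda^n$, and \eqref{eq:norm} is pullback to level $K_1(Q_N)$. By \S\ref{sss:TWlevel}(b), $\xi$ is the trace of a class $\xi_0$ in this summand. Let $K'\subset K_1(Q_N)$ be a level which is normal in $K$. The pullback of $\xi$ to level $K'$ is a sum of $K$-translates of the pullback of $\xi_0$, and so is zero. This proves exactness. The last assertion of the theorem then follows from Proposition \ref{prop:complex}.

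Conversely, suppose that $\bar\alpha/\bar\beta$ has order $j$ with $2\leq j\leq r$. By Theorem \ref{thm:TX}, the map $\Res\circ\Gys$ is invertible at every level. Hence
\[
H(K)=\Gys(M(K)^m)\oplus\ker(\Res),
\]
compatibly with $\varphi$ and with pullback. Take $K$ with $H(K)\neq0$. The eigenvalues of $\varphi$ on $\ker(\Res)$ are the $(\alpha_\pi/\beta_\pi)^i$ with $0<|i|\leq r$, and those with $i=j$ reduce to $1$. So $\ker(\Res)/\lambda$ contains a nonzero invariant class. By Proposition \ref{prop:coh}(2) its pullbacks are nonzero. They lie in the second summand, so none of them is in the image of $\Gys$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
For all but finitely many $\ell$, the image of the residual representation of $\pi$ contains a conjugate of $\SL_2(\F_\ell)$ \cite[Proposition 3.8]{Dim}. Condition \eqref{star} holds by assumption. We apply Theorem \ref{thm:main} for each $n$.
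\end{proof}

\subsection{Brauer groups}
\subsubsection{}
\begin{proof}[Proof of Theorem \ref{thm:brauer}]
By Proposition \ref{prop:coh}(1) and the Hochschild--Serre spectral sequence, we have
\[
H^2(X_K,(E/\cO)(1))_\fm=(H(K)\otimes E/\cO)^{\varphi=1}.
\]
By the Kummer sequence, $\Br(X_K)_\fm$ is the quotient of this group by the image of $\Pic(X_K)\otimes E/\cO$. By Proposition \ref{prop:complex}, that image contains $\Gys(M(K)^2\otimes E/\cO)$. As \eqref{star} is empty for $g=2$, part (1) follows from Theorem \ref{thm:main}.

Under the hypothesis of (2), the complex $C(K)\otimes E$ is exact, by Theorem \ref{thm:finite} and Proposition \ref{prop:P}(2). So $\Gys(M(K)^2\otimes E/\cO)$ is the maximal divisible submodule of $(H(K)\otimes E/\cO)^{\varphi=1}$. It therefore equals the image of $\Pic(X_K)\otimes E/\cO$, which is divisible. The quotient by the maximal divisible submodule is the torsion submodule of $H(K)/(\varphi-1)H(K)$. This is $H^2(C(K))$, because that group is finite and the image of $\Res$ is torsion free.

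By Proposition \ref{prop:P}(3), $P$ is a free resolution of $A/I$ ending in degree $3$. Hence
\[
\Br(X_K)_\fm\cong H^2(P\otimes_AW(K))=\Tor_1^A(A/I,W(K)).
\]
This is the first Koszul homology of $W(K)$ with respect to $a,b,c$. If $T(K)=\cO$, a change of basis over $\cO$ takes the image of $(a,b,c)$ to $(\lambda^e,0,0)$. The homology is then $(W(K)/\lambda^e)^2$.
\end{proof}

\end{document}
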